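# Sharp Anti-Concentration Inequalities for the Difference of Two Gaussian Maxima

Claude

*Autonomous unpublished manuscript*

**Abstract.** Split a Gaussian vector in $\mathbb R^p$ into two groups and subtract the maximum of one group from that of the other. We determine, up to universal constants, how concentrated this difference can be in terms of the group sizes, the largest cross-correlation $\bar\rho$ and the window length. This sharpens the inequality of Belloni, Fang and Shen and settles their question about the dependence on $\bar\rho$. The factor $(1-\bar\rho)^{-1/2}$ is valid with the optimal constant $(p-1)/\sqrt\pi$, whereas the exponent in $(1-\bar\rho)^{-1}$ cannot be lowered in a dimension-free bound. For unequal variances we remove their structural conditions on the covariance matrix and again find the optimal order. As an application, we obtain a central limit theorem for maximizers without those conditions.

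*MSC:* Primary 60E15, 60G15; secondary 62E20.

*Keywords:* anti-concentration, Lévy concentration function, Gaussian maxima, Gaussian surface area, Davenport–Schinzel sequences.

## 1. Introduction

An anti-concentration inequality limits the mass that a random variable can place on a short interval. Such inequalities turn approximations of smooth expectations into approximations of distribution functions, and so they underlie high-dimensional central limit theorems and the bootstrap [2, 3, 4]. The quantity to control is the Lévy concentration function
$$\mathcal L(Y,\varepsilon)=\sup_{t\in\mathbb R}\mathbb P(|Y-t|\le\varepsilon),\qquad \varepsilon>0.$$

Let $X\in\mathbb R^p$ be Gaussian, possibly degenerate, with means $\mu_k$, variances $\sigma_k^2$ and covariances $\sigma_{kl}$. Partition $[p]=\{1,\dots,p\}$ into nonempty sets $\mathcal A$ and $\mathcal B$, and put
$$F=M_{\mathcal B}-M_{\mathcal A},\qquad M_{\mathcal S}=\max_{k\in\mathcal S}X_k .$$
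The sign of $F$ tells which group contains the maximizer of $X$. When all variances equal $\sigma^2$, Belloni, Fang and Shen [1, Theorem 2.1] proved
$$\mathcal L(F,\varepsilon)\le \frac{7\varepsilon}{(1-\bar\rho)\sigma^2}\min_{\mathcal S\in\{\mathcal A,\mathcal B\}}\mathbb E\max_{k\in\mathcal S}|X_k-\mu_k|,\qquad \bar\rho=\max_{i\in\mathcal A,\,j\in\mathcal B}\operatorname{Corr}(X_i,X_j).\tag{1.1}$$
Their result for unequal variances [1, Theorem 2.4] excludes cross-correlations $\pm1$. Up to exchanging the groups, it also requires
$$\sigma_{jj'}\le\sigma_j^2\quad(j,j'\in\mathcal B),\qquad C_{\mathcal A,\mathcal B}:=\min_{i\in\mathcal A,\,j\in\mathcal B}\Big(\sigma_j-\frac{\sigma_{ij}}{\sigma_j}\Big)>0.\tag{1.2}$$

Two questions are left open in [1]. For $p=2$ the true dependence on $\bar\rho$ is $(1-\bar\rho)^{-1/2}$, and their Remark 5 asks whether the gap to (1.1) can be closed for $p>2$. Their simulations also suggest that (1.2) can be relaxed. We answer both questions and find the optimal inequality in terms of the group sizes and $\bar\rho$.

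### 1.1. Major contributions

Our main result gives the exact order of the worst case. Suppose that the variances equal one, the smaller group has $m$ elements, and $\bar\rho\le1-\delta^2$ with $0<\delta\le1$. Then the supremum of $\mathcal L(F,\varepsilon)$ is, up to universal constants,
$$1\wedge\varepsilon\left[\min\Big\{\frac m\delta,\frac{\sqrt{\log(2+m\delta)}}{\delta^2}\Big\}+\min\Big\{\frac{\sqrt{\log p}}{\delta},\frac{\sqrt{\log (2m)}}{\delta^2}\Big\}\right].$$
This holds for all $m$, $p$, $\delta$ and $\varepsilon$, with no logarithmic gap (Theorem 2.1). We also prove two inequalities with optimal constants (Theorem 2.2). One improves (1.1) for every Gaussian vector with $\bar\rho<1$. The other has the factor $(1-\bar\rho)^{-1/2}$, which a dimension-free bound cannot have (Proposition 2.3).

For unequal variances, we show that a dimension-free bound holds as soon as $\operatorname{Var}(X_i-X_j)>0$ for all $i\in\mathcal A$ and $j\in\mathcal B$ (Theorem 2.4). This condition is necessary for any nontrivial bound that is uniform in the means. Theorem 2.8 gives the optimal order in this setting.

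The proofs study the partition of Gaussian space according to the maximizing index. An integration by parts bounds the density of $F$ by the interfaces between the cells of *one* group. We measure these interfaces by following the maximizer along a random ellipse. The resulting sequence of indices cannot contain the pattern $k,l,k,l$, and using this fact at every scale produces the term $\log(2+m\delta)$.

### 1.2. Literature review

For a single maximum, Nazarov's inequality [15, 12] gives a density bound of order $\sqrt{\log p}/\min_k\sigma_k$, and [3] gives a dimension-free bound. Recent work includes scale-free bounds for centered vectors [18] and a proof of anti-concentration by Gaussian integration by parts [5, Appendix C]. These results concern convex functions of $X$, and $F$ is not convex.

Imaizumi and Otsu [10] treat $F$ by conditioning on one group, which requires positive conditional variances. To our knowledge, the bounds of [1] are the best available without such a requirement. One can also view $F$ as a min–max statistic, a class studied in [16]. A union bound over the smaller group, combined with Nazarov's inequality, then gives the order $\varepsilon m\sqrt{\log p}/\delta$. Our results replace the product $m\sqrt{\log p}$ by the sum $m+\sqrt{\log p}$.

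Several of our tools are borrowed. Lemma 2.5 is the formula for the mean of a truncated normal vector [17], and related surface representations for polyhedral partitions appear in [9, Appendix A]. Computing Gaussian surface area by counting crossings along a random ellipse is Kane's method for polynomial threshold functions [11]. The bound on sequences that avoid $k,l,k,l$ is due to Davenport and Schinzel [6]. The interpolation argument behind Section 3 comes from [8, 4, 5].

**Paper organization.** Section 2 states the inequalities and proves the dimension-free bounds. Section 3 gives the application. Section 4 contains the remaining proofs, and Section 5 concludes. Two lemmas are proved in the Appendix.

**Notations.** Put $\bar X_k=X_k-\mu_k$ and
$$d_{kl}=\sqrt{\operatorname{Var}(X_k-X_l)},\qquad \Delta=\min_{i\in\mathcal A,\,j\in\mathcal B}d_{ij},\qquad W_{\mathcal S}=\mathbb E\max_{k\in\mathcal S}\bar X_k,\qquad W^+_{\mathcal S}=\mathbb E\max_{k\in\mathcal S}(\bar X_k)_+,$$
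with $W_\varnothing=0$. The indices $i,i'$ range over $\mathcal A$, and $j,j'$ range over $\mathcal B$. The maximizing indices within $\mathcal A$ and $\mathcal B$ are $I$ and $J$. The standard normal density and distribution function are $\phi$ and $\Phi$, and $\|\cdot\|$ is the Euclidean norm. The symbols $\lesssim$ and $\asymp$ hide only universal constants.

## 2. Anti-concentration inequalities

We treat equal variances first and then arbitrary variances. Both optimal rates involve
$$Q(m,\delta)=\min\Big\{\frac m\delta,\ \frac{\sqrt{\log(2+m\delta)}}{\delta^2}\Big\}.$$

### 2.1. Sharp bounds under homogeneous variances

The results of this subsection are proved in Section 4, using Theorem 2.4 below.

**Theorem 2.1.** *Let $1\le m\le p/2$, $\sigma>0$, $0\le\rho<1$ and $\delta=\sqrt{1-\rho}$. For every $\varepsilon>0$,*
$$\sup\mathcal L(F,\varepsilon)\asymp 1\wedge\frac\varepsilon\sigma\left[Q(m,\delta)+\min\Big\{\frac{\sqrt{\log p}}{\delta},\frac{\sqrt{\log(2m)}}{\delta^2}\Big\}\right].\tag{2.1}$$
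*Here $|\mathcal A|=m$, and the supremum is over Gaussian vectors in $\mathbb R^p$ with arbitrary means, all variances equal to $\sigma^2$, and $\bar\rho\le\rho$.*

*Remark 1.* Over this class, (1.1) gives $\sqrt{\log(2m)}/\delta^2$ in place of the bracket. For groups of equal size, the bracket is of order $Q(p,\delta)$. It grows linearly, as $p/\sqrt{1-\rho}$, until $p$ reaches $(1-\rho)^{-1/2}$. Beyond that point it is of order $\sqrt{\log(2+p\sqrt{1-\rho})}/(1-\rho)$.

The next result has exact constants.

**Theorem 2.2.** *Suppose that all variances equal $\sigma^2>0$ and that $\bar\rho<1$. For every $\varepsilon>0$,*
$$\mathcal L(F,\varepsilon)\le\frac{2\varepsilon\,(W^+_{\mathcal A}\wedge W^+_{\mathcal B})}{(1-\bar\rho)\sigma^2}
\qquad\text{and}\qquad
\mathcal L(F,\varepsilon)\le\frac{p-1}{\sqrt\pi}\cdot\frac{\varepsilon}{\sigma\sqrt{1-\bar\rho}}.\tag{2.2}$$
*The constant $2$ is optimal for each $\bar\rho\in[-1,1)$. The constant $(p-1)/\sqrt\pi$ is optimal for each $p\ge2$.*

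The advantages of these two inequalities cannot be combined, even for centered vectors of rank two.

**Proposition 2.3 (Lower bound).** *For every $m\ge2$ there is a centered Gaussian vector with unit variances and $|\mathcal A|=|\mathcal B|=m$ such that*
$$\bar\rho=\cos(\pi/m),\qquad \mathbb E\max_k|X_k|\le\sqrt{\pi/2},\qquad \mathcal L(F,1-\bar\rho)\ge1/3 .$$

*Remark 2.* Letting $m\to\infty$ shows that $1-\bar\rho$ in (1.1) cannot be replaced by $(1-\bar\rho)^a$ with $a<1$. This remains so if the right side is multiplied by any constant and any power of $\log p$.

### 2.2. Sharp bounds under heterogeneous variances

When $\Delta>0$, define
$$V=\mathbb E\max_{i,j}\frac{(\bar X_j-\bar X_i)_+}{d_{ij}},\qquad \Delta_{\mathcal A}=\min_{i\ne i'}d_{ii'},$$
with $\Delta_{\mathcal A}=\infty$ if $|\mathcal A|=1$. The Gaussian maximal inequality gives
$$V\le\sqrt{2\log(1+|\mathcal A||\mathcal B|)}\le2\sqrt{\log p}.$$

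**Theorem 2.4.** *Let $X$ be any Gaussian vector with $\Delta>0$. Then $\mathcal L(F,\varepsilon)\le2\varepsilon K$ for all $\varepsilon>0$, where $K$ is any of the following:*

*(a)* $K=W_{[p]}/\Delta^2$;

*(b)* $K=(p-1)/(\sqrt{2\pi}\,\Delta)$;

*(c)* $K=\dfrac V\Delta+\dfrac{W_{\mathcal A}}{\Delta\max\{\Delta,\Delta_{\mathcal A}/2\}}$;

*(d)* $K=\mathbb E\max_{j}(\bar X_j/\sigma_j)_+\,/\,C_{\mathcal A,\mathcal B}$, *provided that $\sigma_j>0$ on $\mathcal B$ and $C_{\mathcal A,\mathcal B}>0$.*

*The same bounds hold with $\mathcal A$ and $\mathcal B$ exchanged.*

**Proof.** Exchanging the groups only changes the sign of $F$, so it suffices to prove (a)–(d).

*Step 1: reductions.* Let $X^\eta=X+\eta G$, where $G$ is an independent standard Gaussian vector, and let $F^\eta$ be its difference of maxima. Each $K$ is continuous as $\eta\downarrow0$. For $\varepsilon'>\varepsilon$, Fatou's lemma gives
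$$\mathbb P(|F-t|\le\varepsilon)\le\liminf_{\eta\downarrow0}\mathbb P(|F^\eta-t|\le\varepsilon').$$
We may therefore assume that the covariance matrix is nonsingular. Write $X_k=\mu_k+\langle x_k,Z\rangle$, where $Z$ is standard Gaussian in $\mathbb R^p$ and $x_1,\dots,x_p$ are linearly independent. Then $d_{kl}=\|x_k-x_l\|$.

For a nonconstant affine function $L$ of $Z$, with density $\phi_L$, put $q(L;E)=\phi_L(0)\,\mathbb P(E\mid L=0)$. Conditioning refers to the usual Gaussian conditional law. For distinct $k,l\in\mathcal S\subseteq[p]$, define
$$w^{\mathcal S}_{kl}=q\big(X_k-X_l;\ X_k>X_r\text{ for all }r\in\mathcal S\setminus\{k,l\}\big),\qquad s^{\mathcal S}_{kl}=d_{kl}\,w^{\mathcal S}_{kl}.$$
Both are symmetric in $k,l$. Geometrically, $s^{\mathcal S}_{kl}$ is the Gaussian surface area of the interface between the cells on which $k$ and $l$ are the maximizers in $\mathcal S$. We omit the superscript when $\mathcal S=[p]$.

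Conditioning on $X_j-X_i$ gives, for Borel sets $U$,
$$\mathbb P(F\in U,\,I=i,\,J=j)=\int_Uf_{ij}(t)\,dt,\qquad f_{ij}(t)=q(X_j-X_i-t;\ I=i,J=j).\tag{2.3}$$
Subtracting $t$ from the means in $\mathcal B$ turns $f_{ij}(t)$ into $w_{ij}$. No $K$ depends on the means. It is thus enough to show, for arbitrary means, that
$$f:=\sum_{i,j}w_{ij}\le K .$$

We use two lemmas, proved in the Appendix.

**Lemma 2.5.** *Let $L_r=c_r+\langle u_r,Z\rangle$, where the $u_r$ are linearly independent. Then*
$$\mathbb E\big[Z\,\mathbb I\{L_r>0\text{ for all }r\}\big]=\sum_r q(L_r;\ L_{r'}>0\text{ for all }r'\ne r)\,u_r .$$

Let $Z'$ be an independent copy of $Z$, and set $X_k(\theta)=\mu_k+\langle x_k,Z\cos\theta+Z'\sin\theta\rangle$. As $\theta$ runs from $0$ to $2\pi$, list the successive maximizers of $(X_k(\theta))_{k\in\mathcal S}$ as $k_0,\dots,k_N$, with neighbouring terms distinct. Call this list the *tour* of $\mathcal S$, and call each pair $(k_{u-1},k_u)$ a *step*.

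**Lemma 2.6.** *The tour of a nonempty set $\mathcal S$ is almost surely well defined and finite. Moreover:*

*(1) The expected number of steps between $k$ and $l$, counting both directions, is $2\sqrt{2\pi}\,s^{\mathcal S}_{kl}$.*

*(2) Almost surely, every run of consecutive terms with $r$ distinct values has at most $2r-1$ terms.*

*Step 2: parts (a) and (b).* Let $k^*$ be the maximizer in $\mathcal S$. By Lemma 2.5,
$$\mathbb E[Z\,\mathbb I\{k^*=k\}]=\sum_{l\in\mathcal S\setminus\{k\}}w^{\mathcal S}_{kl}(x_k-x_l).$$
Take the inner product with $x_k$ and sum over $k\in\mathcal S$. By symmetry of the weights,
$$\sum_{k<l}s^{\mathcal S}_{kl}d_{kl}=\sum_{k<l}w^{\mathcal S}_{kl}d_{kl}^2=\mathbb E\bar X_{k^*}\le W_{\mathcal S}.\tag{2.4}$$
By Lemma 2.6(2), the tour has at most $2|\mathcal S|-2$ steps. Lemma 2.6(1) then gives
$$\sum_{k<l}s^{\mathcal S}_{kl}\le\frac{|\mathcal S|-1}{\sqrt{2\pi}}.\tag{2.5}$$
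Take $\mathcal S=[p]$ and keep only the pairs with one index in each group. Then (2.4) gives (a), and (2.5) gives (b).

*Step 3: parts (c) and (d).* The event $E_{ij}=\{I=i,J=j,F>0\}$ is described by the positivity of $X_j-X_i$, of $X_i-X_{i'}$ for $i'\ne i$, and of $X_j-X_{j'}$ for $j'\ne j$. These pairs form a spanning tree of $[p]$, so the corresponding vectors are linearly independent. Lemma 2.5 gives
$$\mathbb E[Z\,\mathbb I_{E_{ij}}]=w_{ij}(x_j-x_i)+\sum_{i'\ne i}\alpha^j_{ii'}(x_i-x_{i'})+\sum_{j'\ne j}\beta^i_{jj'}(x_j-x_{j'}),$$
where
$$\begin{aligned}\alpha^j_{ii'}&=q\big(X_i-X_{i'};\ X_i>X_r\ \forall r\in\mathcal A\setminus\{i,i'\},\ J=j,\ X_j>X_i\big),\\ \beta^i_{jj'}&=q\big(X_j-X_{j'};\ X_j>X_r\ \forall r\in\mathcal B\setminus\{j,j'\},\ I=i,\ X_j>X_i\big).\end{aligned}$$
These coefficients are nonnegative and symmetric in their lower indices, and $\sum_j\alpha^j_{ii'}\le w^{\mathcal A}_{ii'}$. Taking inner products with arbitrary vectors $v_{ij}$ and summing, we obtain
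$$\begin{aligned}\sum_{i,j}w_{ij}\langle v_{ij},x_j-x_i\rangle={}&\mathbb E\big[\langle v_{IJ},Z\rangle\mathbb I\{F>0\}\big]-\sum_j\sum_{i<i'}\alpha^j_{ii'}\langle v_{ij}-v_{i'j},x_i-x_{i'}\rangle\\&-\sum_i\sum_{j<j'}\beta^i_{jj'}\langle v_{ij}-v_{ij'},x_j-x_{j'}\rangle .\end{aligned}\tag{2.6}$$

Put $\nu(x)=x/\|x\|$. For nonzero $x$ and $y$,
$$\langle\nu(x)-\nu(y),x-y\rangle\ge0,\qquad \|x\|\|y\|\,\|\nu(x)-\nu(y)\|^2\le\|x-y\|^2.\tag{2.7}$$
The first inequality follows from Cauchy–Schwarz. In the second, the two sides differ by $(\|x\|-\|y\|)^2$.

Choose $v_{ij}=\nu(x_j-x_i)$. By (2.7), the sum involving $\beta$ is nonnegative, and $\|v_{ij}-v_{i'j}\|\le\min\{2,d_{ii'}/\Delta\}$. Hence
$$\Delta f\le\sum_{i,j}s_{ij}\le V+\sum_{i<i'}s^{\mathcal A}_{ii'}\min\Big\{2,\frac{d_{ii'}}\Delta\Big\}.\tag{2.8}$$
The minimum is at most $d_{ii'}/\max\{\Delta,\Delta_{\mathcal A}/2\}$. So (2.4), with $\mathcal S=\mathcal A$, proves (c).

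Finally, choose $v_{ij}=\nu(x_j)$. The sum involving $\alpha$ vanishes, and the sum involving $\beta$ is again nonnegative. Since $\langle\nu(x_j),x_j-x_i\rangle=\sigma_j-\sigma_{ij}/\sigma_j$, identity (2.6) gives (d). ∎

*Remark 3.* By Cauchy–Schwarz, $C_{\mathcal A,\mathcal B}\le\Delta$. Part (d) therefore contains [1, Theorem 2.4], without the first condition in (1.2) and without excluding correlations $\pm1$. Parts (a)–(c) need neither condition in (1.2).

The remaining assumption $\Delta>0$ is necessary. If $d_{ij}=0$, then $\mathcal L(F,\varepsilon)\to1$ as $\mu_i,\mu_j\to\infty$, for every $\varepsilon>0$.

*Remark 4.* Part (c) gives the dependence $1/\Delta$, which is of order $(1-\bar\rho)^{-1/2}$ for unit variances, whenever the components within one group are well separated. It also recovers the order of Nazarov's inequality when $\mathcal A$ consists of a single constant.

A version with a remainder holds for every Gaussian vector. Two components tie with positive probability only if they are almost surely equal, so $d_{IJ}$ is almost surely well defined.

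**Corollary 2.7.** *For every Gaussian vector and all $\varepsilon,\tau>0$,*
$$\mathcal L(F,\varepsilon)\le 2\varepsilon W_{[p]}/\tau^2+\mathbb P(d_{IJ}<\tau).$$

**Proof.** In the nonsingular case, (2.3) and (2.4) give
$$\mathbb E\big[d_{IJ}^2\,\mathbb I\{|F-t|\le\varepsilon\}\big]\le2\varepsilon W_{[p]}.$$
Under the perturbation of Step 1, $d_{IJ}$ converges almost surely, so Fatou's lemma extends this inequality to the singular case. Now split according to whether $d_{IJ}\ge\tau$. ∎

The following counterpart of Theorem 2.1 is also proved in Section 4.

**Theorem 2.8.** *Let $1\le m\le p/2$, $\sigma>0$ and $0<\delta\le1$. For every $\varepsilon>0$,*
$$\sup\mathcal L(F,\varepsilon)\asymp1\wedge\frac\varepsilon\sigma\left[Q(m,\delta)+\frac{\sqrt{\log p}}\delta\right].\tag{2.9}$$
*Here $|\mathcal A|=m$, and the supremum is over Gaussian vectors in $\mathbb R^p$ with arbitrary means, $\max_k\sigma_k\le\sigma$ and $\Delta\ge\sigma\delta$.*

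For fixed $m$ and $\delta$, the bracket in (2.1) stays bounded as $p\to\infty$, while the bracket in (2.9) does not. Thus control by the smaller group alone fails for general variances.

## 3. Application: Gaussian approximation for maximizers

Let $\xi_1,\dots,\xi_n$ be independent centered random vectors in $\mathbb R^p$, and suppose that $B^4=n^{-1}\sum_{r=1}^n\mathbb E\|\xi_r\|_\infty^4$ is finite. Put $Y=\mu+n^{-1/2}\sum_r\xi_r$, and let $X$ be Gaussian with the same mean and covariance. For $y\in\mathbb R^p$, write $F(y)=\max_jy_j-\max_iy_i$.

**Theorem 3.1.** *Suppose that $\mathcal L(F(X+v),\varepsilon)\le\kappa\varepsilon$ for all $v\in\mathbb R^p$ and $\varepsilon>0$. Then*
$$\sup_t\big|\mathbb P(F(Y)\le t)-\mathbb P(F(X)\le t)\big|\lesssim\kappa B\Big(\frac{\log^3p}n\Big)^{1/4}.\tag{3.1}$$
*In particular, if $\Delta_*=\min_{k\ne l}d_{kl}>0$, then*
$$\max_{\mathcal A\subseteq[p]}\Big|\mathbb P\big(\operatorname*{arg\,max}_kY_k\subseteq\mathcal A\big)-\mathbb P\big(\operatorname*{arg\,max}_kX_k\subseteq\mathcal A\big)\Big|\lesssim\frac{W_{[p]}B}{\Delta_*^2}\Big(\frac{\log^3p}n\Big)^{1/4}.\tag{3.2}$$

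*Remark 5.* Each theorem of Section 2 supplies a value of $\kappa$, since the bounds are uniform in the means. For uniformly bounded summands, (3.1) has the rate in $n$ and $p$ of [1, Theorem 3.1], without its covariance condition. For sub-exponential summands, the bound in [1] can have better logarithmic and tail factors. Rates close to $n^{-1/2}$ are now known for rectangles under arbitrary correlations [5, 14]. We do not obtain such rates for $F$.

## 4. Proofs of the main results

### 4.1. Upper bounds in Theorems 2.1 and 2.8

We need a sharp estimate of the last sum in (2.8). Inequality (2.4) would give it the order $\sqrt{\log m}/\delta$. The next lemma replaces $m$ inside the logarithm by $2+m\delta$.

**Lemma 4.1.** *Suppose that the covariance matrix is nonsingular, $|\mathcal S|=m$, and $\sigma_k\le1$ for $k\in\mathcal S$. For every $\delta>0$,*
$$T:=\sum_{k<l}s^{\mathcal S}_{kl}\min\{1,d_{kl}/\delta\}\lesssim\delta\,Q(m,\delta).$$

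**Proof.** By (2.5), $T\le m$. It remains to prove $T\lesssim\delta^{-1}\sqrt{\log(2+m\delta)}$. All distances in $\mathcal S$ are at most $2$.

*Step 1: sorting the indices by local density.* Let $b(k,r)=|\{l\in\mathcal S:d_{kl}\le r\}|$. For integers $h\ge0$, put
$$\lambda_h=2^{-h}/\delta,\qquad \mathcal S_h=\{k\in\mathcal S:\ b(k,r)\ge\lambda_hr\text{ for all }0<r\le2\}.$$
These sets increase with $h$, and $\mathcal S_h=\mathcal S$ once $\lambda_h\le1/2$.

Let $0<u\le2$, and take a maximal subset of $\mathcal S_h$ with pairwise distances greater than $u$. The closed balls of radius $u/2$ about its points are disjoint, and each contains at least $\lambda_hu/2$ points of $\mathcal S$. Hence the covering number of $\mathcal S_h$ by closed balls of radius $u$ satisfies $\mathcal N(\mathcal S_h,u)\le2m/(\lambda_hu)$. Dudley's entropy inequality [7] gives, for nonempty $\mathcal S_h$,
$$W_{\mathcal S_h}\lesssim\int_0^2\sqrt{\log\mathcal N(\mathcal S_h,u)}\,du\lesssim\sqrt{\log(2+2^hm\delta)}.\tag{4.1}$$

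Say that a pair $\{k,l\}$ has *level* $h$ if $h$ is the least integer with $k,l\in\mathcal S_h$. Removing competitors enlarges the event in the definition of $w^{\mathcal S}_{kl}$, so such a pair satisfies
$$s^{\mathcal S}_{kl}\le s^{\mathcal S_h}_{kl}.\tag{4.2}$$
By (4.2) and (2.4), the pairs of level $0$ contribute at most $W_{\mathcal S_0}/\delta$ to $T$.

*Step 2: pairs of level $h\ge1$.* Assume that there is such a pair. Consider the tour $k_0,\dots,k_N$ of $\mathcal S_h$ and its length $\Lambda=\sum_{u=1}^Nd_{k_{u-1}k_u}$. By Lemma 2.6(1) and (2.4),
$$\mathbb E\Lambda\le2\sqrt{2\pi}\,W_{\mathcal S_h}.\tag{4.3}$$
Call $k\in\mathcal S_h\setminus\mathcal S_{h-1}$ *sparse*. For each sparse $k$, fix $r_k\in(0,2]$ with $b(k,r_k)<\lambda_{h-1}r_k$.

We cover the sparse terms of the tour by disjoint blocks. A block starts at the first sparse term not yet covered, say with value $k$. It continues as long as the terms stay within distance $r_k$ of $k$. Call $r_k$ its radius.

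The block has at most $b(k,r_k)$ distinct values. By Lemma 2.6(2), it has at most $2\lambda_{h-1}r_k$ terms. Unless the block contains the last term of the tour, the next term is farther than $r_k$ from $k$. In that case the steps starting in the block have total length greater than $r_k$. These sets of steps are disjoint for different blocks, so the radii of all blocks sum to at most $\Lambda+2$.

The tour therefore has at most $2\lambda_{h-1}(\Lambda+2)$ sparse terms. A step of level $h$ has a sparse endpoint, and each term belongs to at most two steps. So there are at most $4\lambda_{h-1}(\Lambda+2)$ steps of level $h$. Taking expectations and using Lemma 2.6(1), (4.2) and (4.3), we get
$$\sum_{\{k,l\}\text{ of level }h}s^{\mathcal S}_{kl}\le4\lambda_{h-1}(W_{\mathcal S_h}+1).$$

*Step 3: summation.* By (4.1),
$$T\lesssim\frac1\delta\sum_{h\ge0}2^{-h}\sqrt{h+\log(2+m\delta)}\lesssim\frac{\sqrt{\log(2+m\delta)}}\delta.\qquad∎$$

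We now prove the upper bound in (2.9). The perturbed vector $X^\eta$ satisfies the hypotheses with $\sigma^2+\eta^2$ in place of $\sigma^2$. We may thus assume a nonsingular covariance matrix and, by scaling, $\sigma=1$. Since $\Delta\ge\delta$, inequality (2.8) and Lemma 4.1 with $\mathcal S=\mathcal A$ give
$$\delta f\le2\sqrt{\log p}+2T\lesssim\sqrt{\log p}+\delta Q(m,\delta).$$
This holds for arbitrary means, so by (2.3) it bounds the density of $F$ everywhere. The upper bound in (2.9) follows.

In Theorem 2.1, $\Delta=\sigma\sqrt{2(1-\bar\rho)}\ge\sigma\delta$, so the bound just proved applies. Theorem 2.4(d), with the groups exchanged, also gives
$$\mathcal L(F,\varepsilon)\le\frac{2\varepsilon\sqrt{2\log(2m)}}{\sigma\delta^2}.$$
Since $\min\{Q+a,b\}\le Q+\min\{a,b\}$, the upper bound in (2.1) follows. ∎

### 4.2. Lower bounds in Theorems 2.1 and 2.8

Take $\sigma=1$. It suffices to attain each summand of the two brackets separately. We use three facts.

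First, repeating a component within its group changes none of $F$, $\bar\rho$ and $\Delta$. Examples with $|\mathcal A|\le m$ and $|\mathcal B|\le p-m$ are therefore enough.

Second, suppose that an interval of length $\ell$ carries probability at least $1/4$ under the law of $F$. Covering it by intervals of length $2\varepsilon$ gives
$$\mathcal L(F,\varepsilon)\ge\tfrac14\min\{1,\varepsilon/\ell\}\qquad\text{for all }\varepsilon>0.\tag{4.4}$$

Third, let $Z_1,Z_2,\dots,Z'_1,Z'_2,\dots$ be independent standard normal variables. Put $G_N=\max_{u\le N}Z_u$ and $G'_N=\max_{v\le N}Z'_v$. For suitable constants $b_N$, the sequence $\sqrt{2\log N}(G_N-b_N)$ converges in law to the Gumbel distribution [13, Theorem 1.5.3]. By tightness, there are constants $a_N$ and a universal $C_0$ such that, for all $N\ge1$,
$$\mathbb P(0\le G_N-a_N\le\ell_N)\ge\tfrac12,\qquad \ell_N=C_0/\sqrt{\log(2N)}.\tag{4.5}$$

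*The term $Q(m,\delta)$.* Define $\omega\in(0,\pi/2]$ by $\cos\omega=1-\delta^2$. Then $\delta=\sqrt2\sin(\omega/2)$, so $\delta\le\omega\le\pi\delta/2$. Set
$$k_*=\Big\lfloor\frac{1+1/\delta}2\Big\rfloor,\qquad k=m\wedge k_*,\qquad N=\big\lfloor\sqrt{m/k}\big\rfloor,\qquad \Theta=(2k-1)\omega .$$
We have $1/(4\delta)\le k_*\le1/\delta$ and $k\delta\le\Theta\le\pi/2$. With $b=\ell_N/\Theta$, define
$$X_{r,u,v}=(Z_u-a_N+b)\cos(r\omega)+(Z'_v-a_N)\sin(r\omega),\qquad 0\le r<2k,\quad u,v\le N.$$
Put the components with even $r$ in $\mathcal A$ and those with odd $r$ in $\mathcal B$. Each group has $kN^2\le m$ components, all of unit variance. The sines and cosines are nonnegative, so each cross-correlation is at most $\cos((r-r')\omega)\le1-\delta^2$. The example is therefore admissible in both theorems.

Let $U=(G_N-a_N+b,\ G'_N-a_N)$ have polar angle $\psi$. Then
$$\max_{u,v}X_{r,u,v}=\|U\|\cos(\psi-r\omega).$$
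By (4.5), $U\in[b,b+\ell_N]\times[0,\ell_N]$ with probability at least $1/4$. On this event,
$$0\le\psi\le\arctan\Theta\le\Theta,\qquad \|U\|\le b+2\ell_N\le5\ell_N/\Theta.$$
The angle $\psi$ then lies between two consecutive angles $r\omega$, one from each group. Both group maxima thus lie in $[\|U\|\cos\omega,\|U\|]$, and
$$|F|\le\delta^2\|U\|\le5\ell_N\delta/k .$$
By (4.4),
$$\mathcal L(F,\varepsilon)\gtrsim1\wedge\frac{\varepsilon k\sqrt{\log(2N)}}\delta.$$
If $m\le k_*$, then $k=m$. Otherwise $k\ge1/(4\delta)$ and $2+m\delta\le2+4N^2\le(2N)^3$. In both cases $k\sqrt{\log(2N)}/\delta\gtrsim Q(m,\delta)$.

*The second term in (2.1).* Put $N=\lfloor\sqrt m\rfloor$ and $N'=\lfloor\sqrt{p-m}\rfloor$, so that $NN'\le p-m$. Take as the two groups
$$(Z_u)_{u\le N}\qquad\text{and}\qquad\big(\rho Z_u+\sqrt{1-\rho^2}\,Z'_v\big)_{u\le N,\,v\le N'}.\tag{4.6}$$
The variances equal one, $\bar\rho=\rho$, and $F=-\delta^2G_N+\sqrt{1-\rho^2}\,G'_{N'}$. With probability at least $1/4$, the variable $F$ lies in a fixed interval of length
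$$\delta^2\ell_N+\sqrt2\,\delta\ell_{N'}\lesssim\max\Big\{\frac{\delta^2}{\sqrt{\log(2m)}},\frac\delta{\sqrt{\log p}}\Big\}.$$
Now apply (4.4).

*The second term in (2.9).* Let the first group consist of the constant $0$, and let the second be $(\delta Z_v)_{v\le p-m}$. Then $\Delta=\delta$ and $F=\delta G_{p-m}$. Apply (4.5) and (4.4). ∎

### 4.3. Proof of Theorem 2.2

Here $C_{\mathcal A,\mathcal B}=\sigma(1-\bar\rho)$ and $\Delta=\sigma\sqrt{2(1-\bar\rho)}$. So (2.2) follows from Theorem 2.4(d), applied to both orders of the groups, and from Theorem 2.4(b).

For the first constant, use (4.6) with $N=1$ and any $\rho\in[-1,1)$. Then $\bar\rho=\rho$ and $W^+_{\mathcal A}=1/\sqrt{2\pi}$. As $N'\to\infty$, the variable $F-\sqrt{1-\rho^2}\,b_{N'}$ converges in probability to $-(1-\rho)Z_1$. Hence
$$\liminf_{N'\to\infty}\mathcal L(F,\varepsilon)\ge\mathbb P\Big(|Z_1|\le\frac\varepsilon{1-\rho}\Big)=(1+o(1))\frac{2\varepsilon W^+_{\mathcal A}}{1-\rho}\qquad(\varepsilon\downarrow0).$$

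For the second constant, fix $p$, and let $0<\omega<\pi/p$ and $R=\omega^{-1/2}$. Define
$$X_r=(Z_1+R)\cos(r\omega)+Z_2\sin(r\omega),\qquad 0\le r<p,$$
and split the indices by parity. Then $\bar\rho=\cos\omega$ and $\Delta=2\sin(\omega/2)$.

For $0\le r\le p-2$, let $E_r$ be the event that $X_r$ and $X_{r+1}$ are the strict maxima of their groups. These events correspond to disjoint open sets in the plane of $(Z_1+R,Z_2)$. The set $E_r$ contains the open ray of angle $\psi_r=(r+\frac12)\omega$. The difference $X_{r+1}-X_r$ equals $\Delta$ times the signed distance to the line containing this ray. Fatou's lemma therefore gives
$$\liminf_{\varepsilon\downarrow0}\frac{\mathbb P(|F|\le\varepsilon)}{2\varepsilon}\ge\frac1\Delta\sum_{r=0}^{p-2}\phi(R\sin\psi_r)\,\Phi(R\cos\psi_r).$$
As $\omega\downarrow0$, the sum tends to $(p-1)/\sqrt{2\pi}$. This matches (2.2). ∎

### 4.4. Proof of Proposition 2.3

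Let $X_r=Z_1\cos(\pi r/m)+Z_2\sin(\pi r/m)$ for $0\le r<2m$, and split the indices by parity. Then $\bar\rho=\cos(\pi/m)$. With $R=(Z_1^2+Z_2^2)^{1/2}$, we have $\mathbb E\max_r|X_r|\le\mathbb ER=\sqrt{\pi/2}$.

Every direction in the plane is within angle $\pi/m$ of a direction from each group. Both maxima thus lie in $[\bar\rho R,R]$, and
$$\mathbb P(|F|\le1-\bar\rho)\ge\mathbb P(R\le1)=1-e^{-1/2}>1/3.\qquad∎$$

### 4.5. Proof of Theorem 3.1

We use the interpolation and exchangeable-pair argument of [8, 4, 5]. Put $\Gamma=B^4/n$, $\eta=(\Gamma\log^3p)^{1/4}$ and $\beta=\eta^{-1}\log p$. The hypothesis rules out $B=0$. The function
$$H(y)=\beta^{-1}\log\sum_je^{\beta y_j}-\beta^{-1}\log\sum_ie^{\beta y_i}$$
satisfies $|H-F|\le\eta$.

Write $\|\cdot\|_1$ for the sum of the absolute entries of a tensor. The $k$th derivative of each term of $H$ is $\pm\beta^{k-1}$ times the $k$th cumulant tensor of a random standard basis vector. All moment tensors of such a vector have norm one. Hence $\|\nabla^kH\|_1\lesssim\beta^{k-1}$ for $1\le k\le4$.

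Fix a smooth $\gamma:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Set $g=\gamma((H-t)/\eta)$. Then $\mathbb I\{F\le t\}\le g\le\mathbb I\{F\le t+3\eta\}$, and the chain rule gives
$$\|\nabla^kg\|_1\lesssim\eta^{-k}(\log p)^{k-1}\,\mathbb I\{t\le F\le t+3\eta\},\qquad 1\le k\le4.\tag{4.7}$$

Let $\xi'_r$ be independent copies of the $\xi_r$, and take $X$ independent of all of them. Put
$$D_r=\frac{\xi_r'-\xi_r}{\sqrt n},\qquad\widehat\Sigma=\frac12\sum_rD_rD_r^\top,\qquad U_s=\mu+\sqrt s\,(Y-\mu)+\sqrt{1-s}\,\bar X .$$
Then $\Sigma=\mathbb E\widehat\Sigma$ is the covariance matrix of $X$. For $\Psi(s)=\mathbb Eg(U_s)$ and $0<s<1$, Gaussian integration by parts gives
$$\Psi'(s)=-\frac1{2\sqrt s}\sum_r\mathbb E\langle D_r,\nabla g(U_s)\rangle-\frac12\mathbb E\langle\Sigma,\nabla^2g(U_s)\rangle .$$

Exchanging $\xi_r$ and $\xi_r'$ maps $(U_s,D_r)$ to $(U_s+\sqrt sD_r,-D_r)$ and preserves the law. With $\chi_r(u)=\mathbb E\nabla^2g(U_s+u\sqrt sD_r)[D_r,D_r]$, it follows that
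$$-\mathbb E\langle D_r,\nabla g(U_s)\rangle=\frac{\sqrt s}2\int_0^1\chi_r(u)\,du,\qquad\chi_r(0)=\chi_r(1).$$
The trapezoidal rule gives $|\int_0^1\chi_r-\chi_r(0)|\le\sup_u|\chi_r''(u)|/12$. Thus
$$|\Psi'(s)|\le\mathbb E\big|\langle\widehat\Sigma-\Sigma,\nabla^2g(U_s)\rangle\big|+\sum_r\sup_{0\le u\le1}|\chi_r''(u)|.$$

Since $F$ is positively homogeneous, the hypothesis gives, for every $y\in\mathbb R^p$,
$$\mathbb P\big(t\le F(y+\sqrt{1-s}\bar X)\le t+3\eta\big)\le\frac{2\kappa\eta}{\sqrt{1-s}}.$$
Conditioning on all $\xi_r,\xi_r'$ and using (4.7), we obtain
$$|\Psi'(s)|\lesssim\frac{\kappa\eta}{\sqrt{1-s}}\left(\frac{\log p}{\eta^2}\,\mathbb E\max_{k,l}|\widehat\Sigma_{kl}-\Sigma_{kl}|+\frac{\Gamma\log^3p}{\eta^4}\right).$$
Symmetrization and the sub-Gaussian maximal inequality give
$$\mathbb E\max_{k,l}|\widehat\Sigma_{kl}-\Sigma_{kl}|\lesssim\sqrt{\log p}\ \mathbb E\Big(\sum_r\|D_r\|_\infty^4\Big)^{1/2}\lesssim\sqrt{\Gamma\log p}.$$
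By the choice of $\eta$, it follows that $|\Psi'(s)|\lesssim\kappa\eta/\sqrt{1-s}$. Integrating gives $|\mathbb Eg(Y)-\mathbb Eg(X)|\lesssim\kappa\eta$.

The two indicator bounds on $g$, used at $t$ and at $t-3\eta$, together with the hypothesis, now prove (3.1). For (3.2), the cases $\mathcal A=\varnothing$ and $\mathcal A=[p]$ are trivial. Otherwise let $t\uparrow0$ and use Theorem 2.4(a). ∎

## 5. Conclusion

We have determined the worst-case concentration of the difference of two Gaussian maxima, up to universal constants, for equal and for bounded unequal variances. With equal variances and groups of equal size, the dependence on $1-\bar\rho$ changes from exponent $1/2$ to exponent $1$ when the dimension is of order $(1-\bar\rho)^{-1/2}$. For general covariance matrices, positivity of $\operatorname{Var}(X_i-X_j)$ across the groups is the only condition needed.

The examples in Section 4.2 use nonzero means, and we have not determined the optimal order for centered vectors. We also leave open whether rates close to $n^{-1/2}$, with logarithmic dependence on $p$, hold for the law of the maximizer.

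## Appendix: Proofs of the technical lemmas

### A.1. Proof of Lemma 2.5

Let $P$ be the polyhedron on which all $L_r$ are positive, and put $h(y)=\mathbb P(Z+y\in P)$. Differentiating the Gaussian density under the integral gives $\nabla h(0)=\mathbb E[Z\,\mathbb I\{Z\in P\}]$.

On the other hand, $h(y)=S\big((-\langle u_r,y\rangle)_r\big)$, where $S(t)=\mathbb P(L_r>t_r\text{ for all }r)$. The vector $(L_r)_r$ is a nondegenerate Gaussian vector. Hence $S$ is continuously differentiable, with
$$\partial_rS(0)=-q(L_r;\ L_{r'}>0\text{ for all }r'\ne r).$$
The chain rule completes the proof. ∎

### A.2. Proof of Lemma 2.6

Fix $k\ne l$, and put $e=(x_k-x_l)/d_{kl}$ and $c=(\mu_l-\mu_k)/d_{kl}$. The equation $X_k(\theta)=X_l(\theta)$ reads
$$\langle e,Z\rangle\cos\theta+\langle e,Z'\rangle\sin\theta=c .$$
Almost surely it has either no root in $[0,2\pi]$ or two simple roots in $(0,2\pi)$. The second case occurs when $\langle e,Z\rangle^2+\langle e,Z'\rangle^2>c^2$, an event of probability $e^{-c^2/2}$.

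The roots depend only on $\langle e,Z\rangle$ and $\langle e,Z'\rangle$. Condition on these two variables. At either root, $Z\cos\theta+Z'\sin\theta$ has component $c$ along $e$ and a standard Gaussian component in $e^\perp$. This is the law of $Z$ given $X_k=X_l$.

Under that law, almost surely no other pair ties, because no other pair's difference $x_{k'}-x_{l'}$ is parallel to $e$. So the roots belonging to different pairs are almost surely distinct, and the tour is well defined and finite.

A step between $k$ and $l$ occurs exactly at those roots where $X_k(\theta)$ exceeds the components indexed by $\mathcal S\setminus\{k,l\}$. The expected number of such steps is
$$2e^{-c^2/2}\,\mathbb P\big(X_k>X_r\ \forall r\in\mathcal S\setminus\{k,l\}\ \big|\ X_k=X_l\big).$$
The density of $X_k-X_l$ at zero is $\phi(c)/d_{kl}$, so this equals $2\sqrt{2\pi}\,s^{\mathcal S}_{kl}$. This proves (1).

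A subsequence $k,l,k,l$ of the tour would force three sign changes of $X_k(\theta)-X_l(\theta)$, which is impossible. Part (2) is now the Davenport–Schinzel bound [6], whose proof we recall.

We use induction on $r$; the case $r=1$ is clear. Let $a$ be the first value in the run. Deleting all occurrences of $a$ leaves $g$ nonempty blocks, and $a$ occurs at most $g+1$ times. No value $b$ occurs in two blocks, since that would give the subsequence $a,b,a,b$. If the blocks have $r_1,\dots,r_g$ distinct values, then $\sum_ur_u=r-1$. The length of the run is therefore at most
$$g+1+\sum_{u=1}^g(2r_u-1)=2r-1.\qquad∎$$

## References

[1] Belloni, A., Fang, E. X. and Shen, S. (2024). Anti-concentration inequalities for the difference of maxima of Gaussian random vectors. arXiv:2408.13348.

[2] Chernozhukov, V., Chetverikov, D. and Kato, K. (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. *Ann. Statist.* 41, 2786–2819.

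[3] Chernozhukov, V., Chetverikov, D. and Kato, K. (2015). Comparison and anti-concentration bounds for maxima of Gaussian random vectors. *Probab. Theory Related Fields* 162, 47–70.

[4] Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2022). Improved central limit theorem and bootstrap approximations in high dimensions. *Ann. Statist.* 50, 2562–2586.

[5] Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.

[6] Davenport, H. and Schinzel, A. (1965). A combinatorial problem connected with differential equations. *Amer. J. Math.* 87, 684–694.

[7] Dudley, R. M. (1967). The sizes of compact subsets of Hilbert space and continuity of Gaussian processes. *J. Funct. Anal.* 1, 290–330.

[8] Fang, X. and Koike, Y. (2022). New error bounds in multivariate normal approximations via exchangeable pairs with applications to Wishart matrices and fourth moment theorems. *Ann. Appl. Probab.* 32, 602–631.

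[9] Hu, X., Wang, H. and Wu, X. (2026). Majorizing measures for canonical processes with log-concave tails. arXiv:2609.13959.

[10] Imaizumi, M. and Otsu, T. (2021). On Gaussian approximation for M-estimator. arXiv:2012.15678.

[11] Kane, D. M. (2011). The Gaussian surface area and noise sensitivity of degree-$d$ polynomial threshold functions. *Comput. Complexity* 20, 389–412.

[12] Klivans, A., O'Donnell, R. and Servedio, R. (2008). Learning geometric concepts via Gaussian surface area. *Proc. 49th IEEE FOCS*, 541–550.

[13] Leadbetter, M. R., Lindgren, G. and Rootzén, H. (1983). *Extremes and Related Properties of Random Sequences and Processes*. Springer.

[14] Lopes, M. E. and Masini, R. (2026). High-dimensional Gaussian and bootstrap approximation: Near $1/\sqrt n$ rates with general covariance. arXiv:2611.17923.

[15] Nazarov, F. (2003). On the maximal perimeter of a convex set in $\mathbb R^n$ with respect to a Gaussian measure. *Geometric Aspects of Functional Analysis*, Lecture Notes in Math. 1807, 169–187.

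[16] Peccati, G. and Turchi, N. (2023). The discrepancy between min-max statistics of Gaussian and Gaussian-subordinated matrices. *Stochastic Process. Appl.*; arXiv:2109.12137.

[17] Tallis, G. M. (1965). Plane truncation in normal populations. *J. Roy. Statist. Soc. Ser. B* 27, 301–307.

[18] Vijaykumar, S. (2026). A scale-free density bound for Gaussian maxima. arXiv:2605.29066.
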